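\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the ABP estimate for plurisubharmonic functions]{A short proof of the Alexandrov-Bakelman-Pucci estimate for plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Alexandrov-Bakelman-Pucci type estimate of S.~Dinew and \.Z.~Dinew for bounded plurisubharmonic functions. It consists in sliding a single convex barrier below the convex envelope. The argument recovers the optimal constant, and it replaces the contact set of the lower semicontinuous regularization by that of the function itself.
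\end{abstract}
\maketitle

\section{Introduction}

Estimates of Alexandrov-Bakelman-Pucci (ABP) type bound a supersolution of an elliptic equation from below in terms of its boundary values and an integral of the right hand side. The integral is taken only over the \emph{contact set}, where the supersolution meets its convex envelope, see \cite{GT01,CC95}.

For the complex Monge-Amp\`ere equation the uniform bound by the $L^2$ norm of the density over the whole domain goes back to Cheng and Yau, see \cite{Bed93,CP92,Blo05}. Y.~Wang \cite{Wan12} localized it to the contact set by viscosity methods, assuming that both the function and the density are continuous. S.~Dinew and \.Z.~Dinew \cite{DD19} removed both assumptions. More recently J.~Liu \cite{Liu24} obtained a different estimate for $C^2$ functions, in which an Orlicz type integral is taken over a set where the function is strictly plurisubharmonic.

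The aim of this note is to give a simpler proof of the main theorem of \cite{DD19}. We keep the conventions of that paper. Let $u$ be a bounded plurisubharmonic function in a bounded domain $\Omega\subseteq\mathbb C^n$. Put $u^-:=\max\{-u,0\}$ and
$$u_*(w):=\liminf_{\Omega\ni z\to w}u(z)\quad (w\in\overline\Omega),\qquad b:=\sup_{\partial\Omega}(u_*)^-.$$
Choose concentric open balls $B_d$, $B_{2d}$ of radii $d$, $2d$ with $\Omega\subset\subset B_d$. The function $\widetilde{u_*}$ equals $\min\{u_*+b,0\}$ in $\Omega$ and $0$ in $B_{2d}\setminus\Omega$. Its \emph{convex envelope} $\Gamma=\Gamma_{u_*}$ is the supremum of its affine minorants on $B_{2d}$. As $u$ is upper semicontinuous, we have $\Gamma\leq\widetilde{u_*}\leq u+b$ in $\Omega$, and hence
\begin{equation}\label{K}
K:=\{z\in\Omega:\ \Gamma(z)=u(z)+b\}\subseteq\{\Gamma_{u_*}=\widetilde{u_*}\}.
\end{equation}
We identify a density with the measure it defines, and we write
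$$c_n:=\frac{1}{2\sqrt{\pi}\,\sqrt[2n]{n!}}.$$

\begin{theorem}\label{main}
Assume that $u$ is bounded and plurisubharmonic in the bounded domain $\Omega\subseteq\mathbb C^n$ and that $(dd^cu)^n\leq f$, where $0\leq f\in L^2(\Omega)$. Then
\begin{equation}\label{est}
\sup_\Omega u^-\leq\sup_{\partial\Omega}(u_*)^-+3c_n\,d\,\|f\chi_K\|_{L^2(\Omega)}^{\frac1n}.
\end{equation}
In particular, for $d\leq\diam(\Omega)$ and $C=3c_n$,
\begin{equation}\label{DD}
\sup_\Omega u^-\leq\sup_{\partial\Omega}(u_*)^-+C\diam(\Omega)\,\|f\chi_{\{\Gamma_{u_*}=\widetilde{u_*}\}}\|_{L^2(\Omega)}^{\frac1n}.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{DD} is Theorem 1 of \cite{DD19}. Any ball of radius $\diam(\Omega)$ centered in $\Omega$ can serve as $B_d$. A bound on $d/\diam(\Omega)$ is implicit in \cite{DD19} and is necessary for \eqref{DD}, see Example \ref{radius}. Inequality \eqref{est} holds for every $d$.
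\end{remark}

The proof in \cite{DD19} goes through the real Monge-Amp\`ere measure of $\Gamma$. Alexandrov's maximum principle is first extended to lower semicontinuous functions, which bounds the mass of the contact set from below. For the upper bound, a real Dirichlet problem with boundary data $\Gamma$ is solved in small balls around each contact point, and the solutions are compared with $u$ and then with $\Gamma$. Monotonicity of gradient images and a theorem of Rauch and Taylor \cite{RT77} give an estimate on each such ball, which is finally transferred to the contact set.

Here the Monge-Amp\`ere measure of $\Gamma$ never appears. We need neither Alexandrov's maximum principle nor a Dirichlet problem, and there is no passage from local to global. We take one convex function $v\leq0$ which is a strict subsolution on the open set $\{u+b<\Gamma+\eps\}$. If $v$ has to be lowered to fit below $u+b$, then, being convex, it lands below $\Gamma$. It can therefore come within $\eps$ of $u+b$ only where it is a strict subsolution, and this contradicts the comparison principle.

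This observation, Lemma \ref{slide}, is the new step. Convex barriers for the complex equation are the idea of Cheng and Yau, and the maximality of $\Gamma$ among convex minorants is combined with the comparison principle already in Lemma 9 of \cite{DD19}. The optimal constant and some further consequences are discussed in the last section.

\section{Proof of the main theorem}

We identify $\mathbb C^n$ with $\mathbb R^{2n}$, with inner product $\langle\cdot,\cdot\rangle$ and Lebesgue measure $\lambda$. From pluripotential theory we use two basic facts, Theorems 2.1 and 4.1 in \cite{BT82}.

\begin{theorem}[Bedford-Taylor]\label{BT}
\begin{enumerate}
\item If locally bounded plurisubharmonic functions $v_j$ decrease to a locally bounded function $v$, then $(dd^cv_j)^n\to(dd^cv)^n$ weakly.
\item If $u,w$ are bounded and plurisubharmonic in a bounded domain $\Omega$ and\linebreak $\liminf_{z\to\partial\Omega}(u-w)(z)\geq0$, then
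$$\int_{\{u<w\}}(dd^cw)^n\leq\int_{\{u<w\}}(dd^cu)^n.$$
\end{enumerate}
\end{theorem}

For a convex function $v$ let $\partial v(E)$ be the set of slopes of the affine functions supporting $v$ at points of $E$. From convex analysis we use second order differentiability almost everywhere, see Theorem 14.25 in \cite{Vil09}.

\begin{theorem}[Alexandrov]\label{Al}
Let $v$ be convex in an open ball. For almost every $x$ the function $v$ is differentiable at $x$ and there is a symmetric matrix $D^2v(x)\geq0$ such that
$$\sup_{q\in\partial v(y)}\|q-\nabla v(x)-D^2v(x)(y-x)\|=o(\|y-x\|)\quad\text{as } y\to x.$$
\end{theorem}

Recall also that a smooth convex function $v$ satisfies (see \cite{Blo05})
\begin{equation}\label{hess}
(dd^cv)^n=4^nn!\det(v_{j\bar k})\geq2^nn!\sqrt{\det D^2v}.
\end{equation}
Indeed, let $H=D^2v$ and let $J$ be the real matrix of multiplication by $i$. The determinant of $\frac12(H+J^THJ)$ equals $4^n(\det(v_{j\bar k}))^2$, and it is at least $\det H$ by concavity of $\det^{1/2n}$ on non-negative matrices.

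The first lemma provides the barrier. It involves neither $u$ nor the contact set, and it is essentially known: $v$ is the potential of Brenier's map \cite{Bre91} onto a ball. To keep the note self-contained we prove it directly, using the functional of Gangbo \cite{Gan94} and the differentiation argument of McCann \cite{McC97}.

\begin{lemma}\label{barrier}
Let $B\subseteq\mathbb C^n$ be an open ball and let $0<h\in L^2(B)$. There is a convex function $v$ on $B$, Lipschitz with constant $R:=c_n\|h\|_{L^2(B)}^{1/n}$, such that $(dd^cv)^n\geq h$.
\end{lemma}

\begin{proof}
Put $g:=(h/(2^nn!))^2$ and $P:=\{\|p\|\leq R\}$, so that $\lambda(P)=\pi^nR^{2n}/n!=\int_Bg$. For a bounded Borel function $\psi$ on $B$ let
$$L\psi(p):=\sup_{x\in B}\big(\langle p,x\rangle-\psi(x)\big),\qquad F(\psi):=\int_B\psi g+\int_PL\psi.$$
Adding a constant to $\psi$ does not change $F$. The convex $R$-Lipschitz function $\hat\psi(x):=\sup_{p\in P}(\langle p,x\rangle-L\psi(p))$ satisfies $\hat\psi\leq\psi$ on $B$ and $L\hat\psi\leq L\psi$ on $P$, so $F(\hat\psi)\leq F(\psi)$. Thus it suffices to minimize $F$ over convex $R$-Lipschitz functions vanishing at the center of $B$. In the uniform norm this family is compact and $F$ is continuous, so there is a minimizer $v$ in it.

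Let $E\subseteq B$ be compact and nonempty, and for $t>0$ put
$$P_t:=\Big\{p\in P:\ \max_{x\in E}\big(\langle p,x\rangle-v(x)\big)\geq Lv(p)-t\Big\}.$$
Then $L(v-t\chi_E)\leq Lv+t\chi_{P_t}$ on $P$, so $F(v)\leq F(v-t\chi_E)$ gives $\int_Eg\leq\lambda(P_t)$. As $t\downarrow0$ the sets $P_t$ decrease to $P\cap\partial v(E)$. Hence
\begin{equation}\label{mass}
\int_Eg\leq\lambda(\partial v(E)).
\end{equation}

Now let $x$ be a Lebesgue point of $g$ at which Theorem \ref{Al} applies. Put $A:=D^2v(x)$ and $E:=\overline{B_r(x)}$. The set $\partial v(E)$ lies within distance $o(r)$ of a translate of $A(E)$, so its volume is at most $(\det A+o(1))\lambda(E)$. Letting $r\to0$ in \eqref{mass} we get $g(x)\leq\det A$. Moreover, the standard regularizations $v_r:=v*\rho_r$ satisfy
$$D^2v_r(x)-A=\int\big(\nabla v(y)-\nabla v(x)-A(y-x)\big)\otimes\nabla\rho_r(x-y)\,d\lambda(y)=o(r)\,O(r^{-1}),$$
which tends to $0$. By \eqref{hess}, the lower limit of the densities of $(dd^cv_r)^n$ is therefore at least $2^nn!\sqrt g=h$ almost everywhere. Since $v_r\downarrow v$, Theorem \ref{BT}(1) and Fatou's lemma give
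$$\int\varphi\,(dd^cv)^n=\lim_{r\to0}\int\varphi\,(dd^cv_r)^n\geq\int\varphi h$$
for every continuous $\varphi\geq0$ with compact support in $B$.
\end{proof}

Let now $u$ and $f$ be as in Theorem \ref{main}. Replacing $u$ by $u+b$ changes neither $\Gamma$ nor $K$, and $u^-\leq b+(u+b)^-$. So we assume that $b=0$, that is, $u_*\geq0$ on $\partial\Omega$. Since $u$ is upper semicontinuous and $\Gamma\leq u$ is continuous, the sets
$$G_\eps:=\{z\in\Omega:\ u(z)<\Gamma(z)+\eps\}$$
are open and decrease to $K$ as $\eps\downarrow0$. The key point is that a \emph{convex} barrier has to be a subsolution only on one of these sets.

\begin{lemma}\label{slide}
Let $\eps>0$ and let $v\leq0$ be a convex function on $B_{2d}$ such that $(dd^cv)^n\geq f+\eps$ on $G_\eps$. Then $v\leq u$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that the finite number $m:=\sup_\Omega(v-u)$ is positive. The function $v-m$ is continuous and negative on $B_{2d}$ and lies below $u$ in $\Omega$, so $v-m\leq\widetilde{u_*}$. Being convex, it is the supremum of its affine minorants, and so
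\begin{equation}\label{below}
v-m\leq\Gamma.
\end{equation}
Fix $0<\delta<\min\{m,\eps\}$, and put $w:=v-m+\delta$ and $D:=\{z\in\Omega: u(z)<w(z)\}$. The set $D$ is open, it is nonempty by the definition of $m$, and $D\subseteq G_\eps$ by \eqref{below}. As $w<0$ and $u_*\geq0$ on $\partial\Omega$, Theorem \ref{BT}(2) yields
$$\int_D(f+\eps)\leq\int_D(dd^cw)^n\leq\int_D(dd^cu)^n\leq\int_Df<\infty.$$
This is impossible, because $\lambda(D)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $v$ from Lemma \ref{barrier} for $B=B_{2d}$ and $h=f\chi_{G_\eps}+\eps$, normalized so that $\sup_{B_{2d}}v=0$. Every point of $\Omega$ is within distance $3d$ of every point of $B_{2d}$, so Lemma \ref{slide} gives
$$u\geq v\geq-3c_n\,d\,\|f\chi_{G_\eps}+\eps\|_{L^2(B_{2d})}^{\frac1n}\quad\text{in }\Omega.$$
Letting $\eps\downarrow0$ we obtain \eqref{est} by dominated convergence, and \eqref{DD} follows from \eqref{K}.
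\end{proof}

\section{Applications and remarks}

Normalizing the barrier by an affine function instead of a constant improves the factor $3d$ to $2d$.

\begin{corollary}\label{sharp}
In the setting of Theorem \ref{main},
$$\sup_\Omega u^-\leq\sup_{\partial\Omega}(u_*)^-+c_n\diam(B_d)\,\|f\chi_K\|_{L^2(\Omega)}^{\frac1n}.$$
\end{corollary}

\begin{proof}
Assume that $b=0$ and that the balls are centered at $0$. Let $v$ be the $R$-Lipschitz barrier from the last proof and fix $z_0\in\Omega$. For $z\in B_{2d}$ we have
$$\|z-z_0\|\leq\frac{4d^2+\|z-z_0\|^2}{4d}\leq\frac{8d^2-2\langle z,z_0\rangle+\|z_0\|^2}{4d}=:l(z).$$
As $l$ is affine, Lemma \ref{slide} applies to $v-v(z_0)-Rl\leq0$. It gives $u(z_0)\geq-Rl(z_0)\geq-2dR$, and we let $\eps\downarrow0$ as before.
\end{proof}

The constant $c_n$ is the one shown to be optimal in Remark 11 of \cite{DD19}. The next statement is Corollary 19 of \cite{DD19} with $u$ in place of $u_*$.

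\begin{corollary}
In the setting of Theorem \ref{main}, suppose that $\sup_\Omega u^->\sup_{\partial\Omega}(u_*)^-$. Then there is a set of positive measure at each point of which $u$ is continuous and is supported from below, on all of $\Omega$, by an affine function.
\end{corollary}

\begin{proof}
By \eqref{est} we have $\lambda(K)>0$. At the points of $K$ the upper semicontinuous function $u$ is touched from below by the continuous convex function $\Gamma-b$.
\end{proof}

\begin{remark}
The assumptions $(dd^cu)^n\leq f$ and $f\in L^2$ were used only on $G_\eps$ for small $\eps$. Elsewhere the measure $(dd^cu)^n$ may be arbitrary. Square integrability on the contact set alone (compare Remark 21 of \cite{DD19}) is not enough. For $u=\|z\|-1$ in the unit ball, a case of Example 13 of \cite{DD19}, the density is a multiple of $\|z\|^{-n}$ and the contact set is a single point.
\end{remark}

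Finally we show that \eqref{DD} cannot hold uniformly in $d$.

\begin{example}\label{radius}
Let $u=\|z\|^2-1$ in the unit ball, so that $f=4^nn!$, and let $B_d$ be centered at $0$. At a contact point $z_0\in\Omega$ the tangent function $2\langle z_0,z\rangle-\|z_0\|^2-1$ is non-positive on $B_{2d}$, which forces $\|z_0\|\leq\frac1{2d}$. Hence the right hand side of \eqref{DD} tends to $0$ as $d\to\infty$, while the left hand side equals $1$.
\end{example}

\begin{thebibliography}{McC97}

\bibitem[Bed93]{Bed93} E. Bedford: Survey of pluri-potential theory, in: Several Complex Variables (Stockholm, 1987/1988), Math. Notes {\bf 38}, Princeton University Press, Princeton, NJ, 1993, 48-97.

\bibitem[BT82]{BT82} E. Bedford and B.A. Taylor: A new capacity for plurisubharmonic functions, Acta Math. {\bf 149} (1982), no. 1-2, 1-40.

\bibitem[Blo05]{Blo05} Z. B\l ocki: On uniform estimate in Calabi-Yau theorem, Sci. China Ser. A Math. {\bf 48} Supp. (2005), 244-247.

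\bibitem[Bre91]{Bre91} Y. Brenier: Polar factorization and monotone rearrangement of vector-valued functions, Comm. Pure Appl. Math. {\bf 44} (1991), no. 4, 375-417.

\bibitem[CC95]{CC95} L. Caffarelli and X. Cabr\'e: Fully Nonlinear Elliptic Equations, Amer. Math. Soc. Colloq. Publ. {\bf 43}, American Mathematical Society, Providence, RI, 1995.

\bibitem[CP92]{CP92} U. Cegrell and L. Persson: The Dirichlet problem for the complex Monge-Amp\`ere operator: stability in $L^2$, Michigan Math. J. {\bf 39} (1992), no. 1, 145-151.

\bibitem[DD19]{DD19} S. Dinew and \.Z. Dinew: Alexandrov-Bakelman-Pucci type estimate for plurisubharmonic functions, arXiv:1901.09931.

\bibitem[Gan94]{Gan94} W. Gangbo: An elementary proof of the polar factorization of vector-valued functions, Arch. Rational Mech. Anal. {\bf 128} (1994), 381-399.

\bibitem[GT01]{GT01} D. Gilbarg and N. Trudinger: Elliptic Partial Differential Equations of Second Order, Classics in Mathematics, Springer-Verlag, Berlin, 2001.

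\bibitem[Liu24]{Liu24} J. Liu: Complex Alexandrov-Bakelman-Pucci estimate and its applications, arXiv:2410.04395.

\bibitem[McC97]{McC97} R. McCann: A convexity principle for interacting gases, Adv. Math. {\bf 128} (1997), no. 1, 153-179.

\bibitem[RT77]{RT77} J. Rauch and B.A. Taylor: The Dirichlet problem for the multidimensional Monge-Amp\`ere equation, Rocky Mountain J. Math. {\bf 7} (1977), no. 2, 345-364.

\bibitem[Vil09]{Vil09} C. Villani: Optimal Transport. Old and New, Grundlehren Math. Wiss. {\bf 338}, Springer-Verlag, Berlin, 2009.

\bibitem[Wan12]{Wan12} Y. Wang: A viscosity approach to the Dirichlet problem for complex Monge-Amp\`ere equations, Math. Z. {\bf 272} (2012), no. 1-2, 497-513.

\end{thebibliography}
\end{document}
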